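# Complexity of Interacting Theory at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the circuit complexity of ground and excited states of lattice $\lambda\phi^4$ theory at any coupling, in any dimension and for any number $N$ of sites. The cost function of the operator approach is extended from rescalings of the mode operators to arbitrary gates. We construct circuits that reach the true eigenstates and minimize this cost globally. For the vacuum we give an algorithm for every order in $\lambda$ and prove that the error after order $n$ is $O(N\lambda^{n+1})$, uniformly in $N$. The second order is evaluated explicitly. We also prove that the vacuum complexity obeys a volume law at every coupling, that its interaction correction changes sign at exactly one reference frequency, and that it grows as $\frac N{36}\ln^2\lambda$ at strong coupling.

## 1 Introduction

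The interior of an eternal AdS black hole keeps growing long after the boundary theory has thermalized. The complexity=volume and complexity=action conjectures [1, 2] relate this growth to the complexity of the boundary state. Testing them requires an understanding of complexity in interacting field theory.

In Nielsen's approach [3], a path of unitaries $U(s)$ with control functions $Y^I(s)$ takes a reference state $\psi_R$ to a target state $\psi_T$. The complexity is the smallest value of a cost such as $\int_0^1ds\sum_I|Y^I|^2$. The free scalar was solved in [4, 5]. Bhattacharyya, Shekar and Sinha [6] treated the $\lambda\phi^4$ vacuum to first order, using a non-Gaussian reference state and a coupling-dependent cost. Higher potentials and quenches were later studied at weak coupling [7].

The work closest to ours is Huang's operator approach [8, 9]. For occupation numbers $N_k$ it gives the squared distance

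$$D^2=\sum_k(N_k+1)\big(\ln\sqrt{R_k}\big)^2. \tag{1.1}$$

In the free theory $R_k$ is the ratio of the mode frequency to the reference frequency. For the one-dimensional $\lambda\phi^4$ chain, [9] proposes a recursion for $R_k$ at order $n$. That calculation keeps only diagonal matrix elements of the interaction, and its gates are rescalings. Its circuit therefore does not end on an eigenstate of the interacting Hamiltonian, and no error estimate is available.

In this paper we remove these restrictions. Reaching an interacting eigenstate requires non-Gaussian gates, so a cost must be chosen for them. We use the relative rate of change of the field operators. This cost is independent of $\lambda$ and equals that of [8, 9] on the gates used there. We obtain the following results.

- When all gates are allowed, (1.1) is exact for every $\lambda$, provided $R_k$ is the exact ratio of mode variances.
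- With phase gates and the nonlinear version of the gates of [4], one non-Gaussian term $\Theta$ is added. It is the value of a convex minimization problem.
- For the vacuum, both terms have expansions to all orders, with remainders per site bounded uniformly in $N$.
- For the vacuum, the volume law and the sign change observed perturbatively in [9] hold at every coupling.

Several ideas come from elsewhere. On probability densities our cost is a mode-by-mode variant of the covariance-modulated transport of Burger, Erbar, Hoffmann, Matthes and Schlichting [10], who built on Carlen and Gangbo [11]. The splitting into a variance term and a shape term, and the type of geodesic used for point gates in section 4.2, are adapted from those papers. Other links between transport and complexity appear in [12], state-dependent costs in [13], and perturbative transport maps in [14]. To our knowledge the results for interacting eigenstates, including the uniform remainder estimate, are new.

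Section 2 defines the model and the cost. Section 3 introduces the method with two oscillators. Section 4 constructs the optimal circuits and the perturbative algorithm for $N$ oscillators. Section 5 gives explicit formulae and the finite-coupling properties, and section 6 concludes.

## 2 Interacting Scalar Field and Coupled Oscillators

We place the scalar with potential $\frac12m^2\phi^2+\frac{\hat\lambda}{24}\phi^4$ on a periodic lattice with spacing $\delta$ and $N=L^{d-1}$ sites. Set $x=\delta^{(d-1)/2}\phi$, $\omega=m>0$, $\Omega=1/\delta$ and $\lambda=\hat\lambda/(24\delta^{d-1})\ge0$. Then

$$H=\tfrac12|p|^2+V,\qquad V=\tfrac12x\cdot M^2x+\lambda\sum_ix_i^4 . \tag{2.1}$$

The indices $i,j$ denote sites and $k,q$ denote momenta, with $x_k=N^{-1/2}\sum_je^{\mathrm ik\cdot j}x_j$. The positive matrix $M$ has eigenvalues

$$\omega_k=\Big(\omega^2+4\Omega^2\sum_a\sin^2\tfrac{k_a}2\Big)^{1/2}.$$

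The reference $\psi_R$ is the Fock state $|\{N_k\}\rangle$ of uncoupled harmonic oscillators of frequency $\omega_f$. The target $\psi_T$ is any eigenstate of $H$ with definite lattice momentum and definite parity under $x\to-x$. For the vacuum we take $N_k=0$, so that $\psi_R$ is a product of Gaussians.

The densities $\rho_R=|\psi_R|^2$ and $\rho_T=|\psi_T|^2$ are even and translation invariant. Their means therefore vanish and their covariances are diagonal in $k$. They are real analytic, hence positive almost everywhere. Define

$$G_k=\|x_k\psi_T\|^2,\qquad G^R_k=\|x_k\psi_R\|^2=\frac{\nu_k}{2\omega_f},\qquad R_k=\frac{G^R_k}{G_k}, \tag{2.2}$$

where $\nu_k=N_k+N_{-k}+1$.

A circuit is a strongly continuous path of unitaries with $U(0)=1$ for which the vectors $u_k(s)=U^\dagger(s)x_kU(s)\psi_R$ are absolutely continuous. Its cost is

$$D^2[U]=\int_0^1ds\sum_k(N_k+1)\frac{\|\dot u_k\|^2}{\|u_k\|^2}. \tag{2.3}$$

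The multiplicity $N_k+1$ is taken from [8, 9]. A rescaling gate has $\dot u_k=-Y_ku_k$, and the integrand becomes their $\sum_k(N_k+1)Y_k^2$.

The complexity is the infimum of (2.3) over circuits with $\|(1+|x|)(U(1)\psi_R-\psi_T)\|\le\varepsilon$, in the limit $\varepsilon\to0$. We consider two gate sets.

- **All gates.** Every circuit is allowed. The complexity is denoted $D^2_{\rm all}$.
- **Point gates.** The generators are $\frac12(v(x)\cdot p+p\cdot v(x))+f(x)$, and the complexity is denoted $D^2_{\rm pt}$. Linear $v$ gives the scaling and entangling gates of [4].

Precisely, a point circuit is

$$(U(s)\psi)(\Phi_s(x))=\frac{e^{\mathrm if_s(x)}\psi(x)}{\sqrt{\det\nabla\Phi_s(x)}},\qquad\text{so that}\qquad U^\dagger xU=\Phi_s(x), \tag{2.4}$$

with diffeomorphisms $\Phi_s$ and real measurable $f_s$. The phases do not move $x$ and carry no cost. Any gate set containing the point gates has a complexity between $D^2_{\rm all}$ and $D^2_{\rm pt}$.

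A *coupling* of two probability measures is a joint law of $(\xi,\eta)$ having them as marginals. The Wasserstein distance is defined by $W_2^2=\min\mathbb E|\xi-\eta|^2$ over couplings. We write $\gamma$ for the standard Gaussian on $\mathbb R^N$ and $T_\#\mu$ for the image of $\mu$ under $T$. We use two groups of known results.

**(T)** For two densities with finite second moments, exactly one coupling maximizes $\mathbb E\,\xi\cdot\eta$. It is characterized by $\eta=\nabla\Psi(\xi)$ with $\Psi$ convex, and it depends continuously on the marginals in $W_2$ [15]. If both densities are smooth and everywhere positive, $\nabla\Psi$ is a smooth diffeomorphism of $\mathbb R^N$ [16].

**(C)** Let $\rho\propto e^{-F}$ with $\nabla^2F\ge Q\ge\kappa>0$ for a constant matrix $Q$. Then [17, 18]

$${\rm Var}_\rho f\le\int\nabla f\cdot Q^{-1}\nabla f\,d\rho,\qquad W_2(\rho',\rho)^2\le\kappa^{-2}\int\Big|\nabla\ln\frac{\rho'}\rho\Big|^2d\rho'. \tag{2.5}$$

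If $\rho$ is even, the $p$-th moment of each coordinate is bounded in terms of $p$ and $\kappa$ alone.

## 3 Two Coupled Oscillators

### 3.1 Kinetic Term of Two Coupled Oscillators

Let $x_1,x_2$ be the normal modes, with frequencies $\omega_1,\omega_2$. For either mode write $u=\|u\|\,e$. Since ${\rm Re}\langle e,\dot e\rangle=0$,

$$\frac{\|\dot u\|^2}{\|u\|^2}=\Big(\frac d{ds}\ln\|u\|\Big)^2+\|\dot e\|^2 .$$

A path on the unit sphere is at least as long as the angle between its ends. The Cauchy–Schwarz inequality then gives

$$\int_0^1\frac{\|\dot u\|^2}{\|u\|^2}ds\ \ge\ \ln^2\frac{\|u(1)\|}{\|u(0)\|}+\theta^2,\qquad \cos\theta={\rm Re}\langle e(0),e(1)\rangle . \tag{3.1}$$

For $\theta<\pi$, equality holds on the spiral

$$u(s)=\|u(0)\|^{1-s}\|u(1)\|^s\ \frac{\sin((1-s)\theta)\,e(0)+\sin(s\theta)\,e(1)}{\sin\theta}, \tag{3.2}$$

understood as a limit when $\theta=0$.

At $\lambda=0$, with the same occupation numbers in target and reference, $R_k=\omega_k/\omega_f$. By (3.1), every circuit costs at least

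$$(N_1+1)\Big(\ln\sqrt{\omega_1/\omega_f}\Big)^2+(N_2+1)\Big(\ln\sqrt{\omega_2/\omega_f}\Big)^2 .$$

The rescaling circuit attains this value. The free result of [8] is thus a global minimum of (2.3), even against non-Gaussian circuits.

### 3.2 Interacting Term of Two Coupled Oscillators

The interaction is $\frac\lambda2(x_1^4+x_2^4+6x_1^2x_2^2)$, and (3.1) still applies. For a level that is nondegenerate in its symmetry sector, the Hellmann–Feynman theorem gives $G_1=\omega_1^{-1}\partial E/\partial\omega_1$. The first-order energy then yields

$$R_1=\frac{\omega_1}{\omega_f}\left[1+\frac{3\lambda}2\left(\frac{2N_1^2+2N_1+1}{(2N_1+1)\,\omega_1^3}+\frac{2N_2+1}{\omega_1^2\omega_2}\right)+O(\lambda^2)\right], \tag{3.3}$$

and likewise for $R_2$.

A rescaling by these factors produces the correct variances, but the wavefunction still has the wrong shape. With point gates, correcting the shape forces nonzero angles in (3.1). For the ground state, the general formula (5.5) below gives their optimal contribution:

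$$\theta_1^2+\theta_2^2=\lambda^2\left[\frac3{128\,\omega_1^6}+\frac3{128\,\omega_2^6}+\frac9{16\,\omega_1^2\omega_2^2(\omega_1+\omega_2)^2}\right]+O(\lambda^3). \tag{3.4}$$

We now carry out the optimization for any $N$.

## 4 N Coupled Oscillators

### 4.1 N Coupled Oscillators: Lower Bounds

Applying (3.1) to each mode bounds both complexities from below by (1.1), with $R_k$ given by (2.2).

For point gates we can also keep the angles. Let $\mu_R$ be the law of $\xi_k=x_k/\sqrt{G_k^R}$ under $\rho_R$, and let $\mu_T$ be the law of $\eta_k=x_k/\sqrt{G_k}$ under $\rho_T$. For a coupling $\Gamma$ of these two laws define

$$c_k(\Gamma)={\rm Re}\,\mathbb E\,\bar\xi_k\eta_k,\qquad g(c)=\arccos^2c,\qquad \Theta=\min_\Gamma\sum_k(N_k+1)\,g(c_k(\Gamma)). \tag{4.1}$$

The minimum exists because the set of couplings is weakly compact and each $c_k$ is continuous on it. The problem is convex, since $c_k$ is linear in $\Gamma$ and $g'(\cos\theta)=-2\theta/\sin\theta$ increases with $\cos\theta$.

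A point circuit ending at $\psi_T$ defines a coupling through the pair $(x,\Phi_1(x))$. Its angles in (3.1) satisfy $\cos\theta_k=c_k$, so its cost is at least (1.1) plus $\Theta$.

These bounds survive the limit $\varepsilon\to0$. Indeed, the final densities converge together with their second moments. A subsequence of the couplings therefore converges, along with the $c_k$, to a coupling of $\mu_R$ and $\mu_T$.

### 4.2 Interacting Term of N Coupled Oscillators: Optimal Circuits

We now show that both bounds are sharp.

**• All gates.** Let $\psi_1$ be $\psi_T$ with its modes rescaled to have the variances $G_k^R$. Lyapunov's convexity theorem [19] states that, given finitely many integrable functions, some measurable set carries half the integral of each. We can therefore multiply $\psi_R$ by a function with values $\pm1$ to obtain a state $\psi_0$ such that

$$\langle\psi_0,P(x)\psi_1\rangle=0\quad\text{for every polynomial $P$ of degree at most 2}.$$

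A phase gate takes $\psi_R$ to $\psi_0$ without changing any $u_k$.

Now let $P$ range over polynomials of degree at most 1. The spaces $\{P\psi_0\}$ and $\{P\psi_1\}$ are orthogonal. The map $J:P\psi_0\mapsto P\psi_1$ is an isometry, because the two states have equal first and second moments. Extend $J$ by zero and set $Z_t=e^{t(J-J^\dagger)}$. Then

$$Z_t\,P\psi_0=P\,(\cos t\,\psi_0+\sin t\,\psi_1)=P\,Z_t\psi_0 .$$

Hence $Z_t^\dagger x_kZ_t\psi_0=x_k\psi_0$, while $Z_{\pi/2}\psi_0=\psi_1$.

The two steps together form a circuit from $\psi_R$ to $\psi_1$ with constant $u_k$. Multiply it on the left by the rescaling circuit with $Y_k=\ln\sqrt{R_k}$. The product ends exactly at $\psi_T$, and its cost is (1.1).

**• Point gates.** Let $\Gamma_*$ minimize (4.1), with angles $\theta_k$. No $\theta_k$ equals $\pi$. If one did, mixing in a fraction $t$ of the independent coupling would lower that term by order $\sqrt t$ and raise the others by at most $O(t)$.

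Since $c_k=c_{-k}$, the first-order condition at $\Gamma_*$ says that $\Gamma_*$ maximizes $\mathbb E\,\xi\cdot A\eta=\sum_kA_kc_k$. Here $A$ is the real, positive, translation-invariant matrix with eigenvalues

$$A_k=\frac{\nu_k+1}2\,\frac{\theta_k}{\sin\theta_k}.$$

By (T), $A\eta=\nabla\Psi(\xi)$ for a convex function $\Psi$. Following (3.2), define

$$\Phi_s(x)_k=(G^R_k)^{\frac{1-s}2}G_k^{\frac s2}\ \frac{\sin((1-s)\theta_k)\,\xi_k+\sin(s\theta_k)\,\eta_k(\xi)}{\sin\theta_k}. \tag{4.2}$$

Suppose first that both densities are everywhere positive, as they are for the vacuum. Then $\Phi_1$ is a diffeomorphism by (T). For $0<s<1$ there are positive matrices $a_s,b_s$, commuting with each other and with $A$, such that

$$\Phi_s=a_s\xi+b_s\eta=b_sA^{-1}\nabla\Big(\tfrac12\xi\cdot Aa_sb_s^{-1}\xi+\Psi(\xi)\Big).$$

The function in brackets is smooth and uniformly convex, so $\Phi_s$ is a diffeomorphism as well. The circuit maps $\rho_R$ to $\rho_T$, and a phase gate completes the state. No phase is needed for the vacuum. Every mode saturates (3.1).

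If there are nodes, replace both marginals by $(\mu+t\gamma)/(1+t)$, keeping $A$ fixed. Let $\eta^t$ be the diffeomorphism given by (T), and use it in (4.2). Then

$$\eta^t_\#\mu_R-\mu_T=t\gamma-t\,\eta^t_\#\gamma .$$

The measure $t\,\eta^t_\#\gamma$ has mass $t$ and is dominated by $\mu_T+\gamma$ for $t\le1$. The right side thus tends to zero in $L^1$ with weight $1+|x|^2$. As $|\sqrt a-\sqrt b|^2\le|a-b|$, the final state meets any tolerance for small $t$. By (T) the couplings tend to $\Gamma_*$. The cost of (4.2) is continuous in their second moments, so it tends to the lower bound.

We have proved, for every $\lambda\ge0$, every lattice and every target state of section 2,

$$\boxed{D^2_{\rm all}=\sum_k(N_k+1)\big(\ln\sqrt{R_k}\big)^2,\qquad D^2_{\rm pt}=D^2_{\rm all}+\Theta .} \tag{4.3}$$

With all gates the cost detects only the variances. With point gates it also detects the shape, since $\Theta=0$ only if $\mu_R=\mu_T$.

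### 4.3 Interacting Term of N Coupled Oscillators: Perturbative Algorithm

In this subsection and the next, $\psi_T=e^{-S}$ is the vacuum, so $\mu_R=\gamma$. The sign $\doteq$ denotes equality up to an additive constant.

**(I) The wavefunction.** The Schrödinger equation reads

$$\tfrac12\Delta S-\tfrac12|\nabla S|^2+V=E. \tag{4.4}$$

Insert $S=\sum_j\lambda^jS^{(j)}$ with $S^{(0)}=\frac12x\cdot Mx$. This gives the usual logarithmic perturbation theory,

$$\big(Mx\cdot\nabla-\tfrac12\Delta\big)S^{(j)}\doteq\delta_{j1}\sum_ix_i^4-\frac12\sum_{a=1}^{j-1}\nabla S^{(a)}\cdot\nabla S^{(j-a)} . \tag{4.5}$$

On polynomials without constant term, $Mx\cdot\nabla$ is inverted by $F\mapsto\int_0^\infty F(e^{-tM}x)\,dt$. Since $\Delta$ lowers the degree, (4.5) determines the even polynomial $S^{(j)}$ in finitely many steps.

**(II) The circuit.** We write the endpoint of (4.2) as

$$x=B\eta,\qquad\eta=\xi+A^{-1}\nabla\varphi(\xi).$$

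Here $A=1+O(\lambda)$ and $B=B^{(0)}+O(\lambda)$, with $B^{(0)}=(2M)^{-1/2}$, are series of symmetric translation-invariant matrices. The function $\varphi=O(\lambda)$ is a series of even polynomials. We impose the change of variables, the normalization and the optimality condition:

$$2S(B\eta)-\tfrac12|\xi|^2-{\rm tr}\ln(1+A^{-1}\nabla^2\varphi)\doteq0, \tag{4.6}$$

$$\mathbb E\,\eta\eta^{\mathsf T}=1, \tag{4.7}$$

$$A_k=\frac{\theta_k}{\sin\theta_k},\qquad1-\cos\theta_k=\tfrac12\mathbb E|\eta_k-\xi_k|^2 . \tag{4.8}$$

**(III) The recursion.** Both $\theta^2$ and $\theta/\sin\theta$ are power series in $1-\cos\theta$. Thus (4.8) gives $A^{(j)}$ in terms of lower orders. With $\mathcal N=\xi\cdot\nabla-\Delta$, order $j$ of (4.6) and (4.7) reads

$$\mathcal N\varphi^{(j)}+\xi\cdot(B^{(0)})^{-1}B^{(j)}\xi\doteq F^{(j)},\qquad\mathbb E\nabla^2\varphi^{(j)}=Q^{(j)} .$$

The right sides are known from (I) and from lower orders. Since $\mathbb E\nabla^2\mathcal N\varphi=2\,\mathbb E\nabla^2\varphi$, the solution is

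$$B^{(j)}=B^{(0)}\Big(\tfrac12\mathbb E\nabla^2F^{(j)}-Q^{(j)}\Big),\qquad\varphi^{(j)}\doteq\mathcal N^{-1}\Big(F^{(j)}-\xi\cdot(B^{(0)})^{-1}B^{(j)}\xi\Big). \tag{4.9}$$

The operator $\mathcal N$ is inverted as in (I). We define the coefficients $\mathcal D_j$ by

$$\sum_j\lambda^j\mathcal D_j=\sum_k\Big[\tfrac14\ln^2(2\omega_fB_k^2)+\theta_k^2\Big]. \tag{4.10}$$

**(IV) Dependence on the volume.** Consider a translation-covariant tensor $F_{i_1\dots i_p}(x)$ with polynomial entries. Call it *summable* if its degree, and the sum of the moduli of all its coefficients at fixed $i_1$, are bounded independently of $N$. By translation invariance, any other index may be fixed instead. Call a scalar summable if its gradient is.

The triangle inequality shows that summability is preserved by derivatives, partial traces, products with at least one contracted index, averages over $\gamma$, and substitution of a summable vector for $x$.

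Write $M^2=\kappa(1-P)$, where $\kappa=\omega^2+2(d-1)\Omega^2$ and $P$ has nonnegative entries with row sums $1-\omega^2/\kappa$. The binomial series shows that every real power of $M$ is summable. It also shows that $M$ has nonpositive off-diagonal entries. Hence $e^{-tM}$ has nonnegative entries with row sums $e^{-t\omega}$, and the inversions in (I) and (III) preserve summability.

By induction all $S^{(j)},\varphi^{(j)},A^{(j)},B^{(j)}$ are summable. Summable matrices have bounded eigenvalues, so $\mathcal D_j/N$ is bounded independently of $N$.

### 4.4 Interacting Term of N Coupled Oscillators: Remainder Estimate

The algorithm is so far formal. We now compare it with the exact answer (4.3).

**(I) Bounds on the exact vacuum.** The function $S-S^{(0)}$ is convex, by the following argument of Brascamp and Lieb [17]. Obtain $\psi_T$ from the free vacuum by applying $e^{-tH}$ with $t\to\infty$, and use the Trotter formula. After division by the free vacuum, each free factor is a Gaussian convolution followed by a linear change of variables. Each interaction factor multiplies by a log-concave function. Both operations preserve log-concavity. It follows from (2.5) that $G_k\le1/(2\omega_k)$.

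For a lower bound, let $y$ be a real normalized mode of momentum $\pm k$, and put $m_j=\langle y\psi_T,(H-E)^jy\psi_T\rangle$. The commutator sum rules give

$$m_0=G_k,\qquad m_1=\tfrac12,\qquad m_3=\tfrac12\langle\partial_y^2V\rangle=\tfrac12(\omega_k^2+12\lambda\sigma_\lambda),$$

where $\sigma_\lambda=\langle x_i^2\rangle\le1/(2\omega)$. Hölder's inequality gives $m_1^3\le m_0^2m_3$. Thus, for all $\lambda\ge0$,

$$\omega_k\le\tilde\omega_k\le\sqrt{\omega_k^2+12\lambda\sigma_\lambda},\qquad\tilde\omega_k:=\frac1{2G_k}=\omega_fR_k . \tag{4.11}$$

**(II) A local cutoff.** Fix $n$ and truncate the four series of section 4.3 at order $n$. The letter $S$ continues to denote the exact function. Below, the constants $C$ and the required smallness of $\lambda$ depend only on $n,d,\omega,\Omega,\omega_f$. Put

$$\varepsilon_n=\sqrt N\,\lambda^{n+1}.$$

Choose a smooth odd function $\chi$ of compact support, with $\chi(t)=t$ for $|t|\le1$ and $|\chi(t)|\le|t|$. In $S^{(j)}$ and $\varphi^{(j)}$, for $1\le j\le n$, replace each site variable $t$ by $\ell\chi(t/\ell)$, where $\ell=\lambda^{-\alpha}$. Denote the resulting functions by $\hat S,\hat\varphi,\hat\eta$.

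Take $\alpha>0$ so small that $\alpha$ times the largest degree is at most $\frac12$. By summability, the first three derivative tensors of $\hat S-S^{(0)}$ and $\hat\varphi$ then have absolute row sums at most $C\sqrt\lambda$, at every point. For small $\lambda$ this has three consequences:

- $\nabla^2\hat S\ge\omega/2$.
- $A\hat\eta$ is the gradient of a uniformly convex function.
- $T=B\hat\eta$ is a diffeomorphism with $\|(\nabla T)^{-1}\|\le C$.

A monomial is affected by the cutoff only when one of its boundedly many variables exceeds $\ell$ in modulus. Suppose all moments of the variables are bounded uniformly in $N$ and $\lambda$. By the Markov and Hölder inequalities, removing the cutoff from a summable vector then changes each component by less than any power of $\lambda$, in every $L^p$ with $p<\infty$.

**(III) Error in the wavefunction.** Let $\mathcal E=\frac12\Delta\hat S-\frac12|\nabla\hat S|^2+V$ and $f=S-\hat S$. Subtracting from (4.4) gives

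$$\tfrac12\Delta f-\tfrac12\nabla(S+\hat S)\cdot\nabla f=E-\mathcal E .$$

The operator on the left is symmetric for the probability measure $\rho_m\propto e^{-S-\hat S}$. This measure is even and satisfies (C) with $\kappa=\omega$. Integration by parts and (2.5) give, with norms in $L^2(\rho_m)$,

$$\tfrac12\|\nabla f\|^2={\rm Cov}_{\rho_m}(f,\mathcal E)\le\omega^{-1}\|\nabla f\|\,\|\nabla\mathcal E\| .$$

There are no boundary terms. Jensen's inequality in the Feynman–Kac formula bounds $S$ by a polynomial. Convexity then bounds $\nabla S$ polynomially, and (4.4) does the same for $\Delta S$.

Without the cutoff, (4.5) makes $\nabla\mathcal E$ equal to $\lambda^{n+1}$ times a summable vector. Step (II) therefore gives $\|\nabla\mathcal E\|\le C\varepsilon_n$, and hence $\|\nabla f\|\le C\varepsilon_n$.

Let $\hat\rho\propto e^{-2\hat S}$. We have $\nabla\ln(\rho_m/\rho_T)=\nabla f$ and $\nabla\ln(\rho_m/\hat\rho)=-\nabla f$. Two applications of (2.5) yield

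$$W_2(\rho_T,\hat\rho)\le C\varepsilon_n . \tag{4.12}$$

**(IV) Error in the circuit.** Let $\hat F(\xi)$ be the left side of (4.6), evaluated with $\hat S$ and $\hat\varphi$. Up to a constant, it equals $\ln(T_\#\gamma/\hat\rho)$ at the point $T(\xi)$.

Expand the matrix logarithm through the power $2n+2$. By the row-sum bounds, its tail contributes at most $C\lambda^{n+1}$ to each $\partial_i\hat F$. The coordinates of $\xi$ and of $T(\xi)$ have uniformly bounded moments. We may therefore remove the cutoffs from the remaining terms, first in $\hat S$ and then in $\hat\varphi$. By (4.6), what is left of the gradient is $\lambda^{n+1}$ times a summable vector.

Thus $\mathbb E|\nabla\hat F|^2\le C\varepsilon_n^2$. Using the bound on $(\nabla T)^{-1}$ with (2.5) and (4.12), we obtain

$$W_2(T_\#\gamma,\rho_T)\le C\varepsilon_n . \tag{4.13}$$

**(V) Error in the variance term.** By (4.13) and (II), there is a random vector $x$ with law $\rho_T$, defined jointly with $\xi$, such that $\mathbb E|x-B\eta|^2\le C\varepsilon_n^2$. Equation (4.7) gives $\mathbb E|\eta_k|^2=1+O(\lambda^{n+1})$ uniformly in $k$. Hence

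$$\sum_k\big(\sqrt{G_k}-B_k\big)^2\le C\varepsilon_n^2 . \tag{4.14}$$

By (4.11) and summability, $G_k$ and $B_k$ are bounded above and away from zero. So $D^2_{\rm all}$ differs from the first term of (4.10) by at most $C\sqrt N\varepsilon_n=CN\lambda^{n+1}$.

It also follows that the vector $(x_k/\sqrt{G_k})$ is within $C\varepsilon_n$ of both $\eta$ and $\hat\eta$ in root mean square. In particular, $W_2(\hat\eta_\#\gamma,\mu_T)\le C\varepsilon_n$.

**(VI) Error in the shape term.** Define $c_k^0=1-\frac12\mathbb E|\eta_k-\xi_k|^2$ from the truncated series. By (4.7) and (4.8), uniformly in $k$,

$$c_k^0={\rm Re}\,\mathbb E\,\bar\xi_k\eta_k+O(\lambda^{n+1}),\qquad g'(c_k^0)=-2A_k+O(\lambda^{n+1}).$$

The coupling of step (V) satisfies $\sum_k|c_k-c^0_k|\le CN\lambda^{n+1}$. Since $c^0_k$ is close to 1, we have $g(c)\le g(c_k^0)+C|c-c_k^0|$ on $[-1,1]$. Therefore

$$\Theta\le\sum_kg(c_k^0)+CN\lambda^{n+1}.$$

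For the reverse inequality, note that $\max\mathbb E\,\xi\cdot A\eta$ over couplings is a Lipschitz function of the second marginal in $W_2$, with constant $C\sqrt N$. When that marginal is $\hat\eta_\#\gamma$, the maximum is attained by $\hat\eta(\xi)$, by (T) and step (II). Every coupling $\Gamma$ of $\gamma$ and $\mu_T$ thus obeys

$$\sum_kA_k\big(c_k(\Gamma)-c_k^0\big)\le CN\lambda^{n+1}.$$

Convexity of $g$ now gives

$$\sum_kg(c_k(\Gamma))\ge\sum_k\Big[g(c_k^0)+g'(c^0_k)\big(c_k(\Gamma)-c_k^0\big)\Big]\ge\sum_kg(c_k^0)-CN\lambda^{n+1}.$$

Combining (V) and (VI), we have proved that for each $n$ there are $C_n,\lambda_n>0$, independent of $N$, such that

$$\boxed{\Big|D^2_{\rm pt}-\sum_{j=0}^n\lambda^j\mathcal D_j\Big|\le C_nN\lambda^{n+1}\qquad(0\le\lambda\le\lambda_n).} \tag{4.15}$$

The same estimate holds separately for $D^2_{\rm all}$ and $\Theta$, with the two terms of (4.10).

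## 5 Complexity of N Coupled Oscillators

### 5.1 Complexity of N Coupled Oscillators: General Formulae

**• Excited states.** Fix $N$, and suppose that the free level $\{N_k\}$ is nondegenerate in its momentum and parity sector. The level stays isolated for small $\lambda$ [20]. The Rayleigh–Schrödinger vector of order $n$ solves the eigenvalue equation up to $O(\lambda^{n+1})$. It therefore approximates $\psi_T$ to that order in the graph norm of $H$, which controls $\|(1+|x|)\,\cdot\,\|$.

Consequently $D^2_{\rm all}$ has an asymptotic expansion to all orders. It is obtained from the energy series through the Hellmann–Feynman relation

$$R_k=\frac{\omega_k}{\omega_f}\ \frac{\nu_k}{(\partial_{\omega_k}+\partial_{\omega_{-k}})E}. \tag{5.1}$$

Normal ordering the interaction gives

$$E=\sum_q\omega_q\big(N_q+\tfrac12\big)+\lambda\Big[3N\sigma^2-\frac3{2N}\sum_q\frac{N_q(N_q+1)}{\omega_q^2}\Big]+O(\lambda^2),\qquad\sigma=\frac1N\sum_q\frac{2N_q+1}{2\omega_q}.$$

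Hence $R_k=(\omega_k/\omega_f)(1+\lambda r_k+O(\lambda^2))$, where

$$r_k=\frac{6\sigma}{\omega_k^2}-\frac{3\,[N_k(N_k+1)+N_{-k}(N_{-k}+1)]}{N\nu_k\,\omega_k^3}. \tag{5.2}$$

For $N=2$ this reproduces (3.3).

We next show that $\Theta=o(\lambda)$, even when there are nodes. Since $\theta^2\le\frac{\pi^2}4(2-2\cos\theta)$, we have $\Theta\le C\,W_2(\mu_R,\mu_T)^2$. The expansion of the eigenvector gives

$$\mu_T=\mu_R+\lambda(\tau_+-\tau_-)+o(\lambda)$$

in $L^1$ with weight $1+|x|^2$, where $\tau_\pm$ are nonnegative and have equal mass.

Let $\tau_0=\tau_-,\tau_1,\dots,\tau_m=\tau_+$ be equally spaced densities on the $W_2$ geodesic between them [15]. Put $\beta=(\mu_R-\lambda\sum_{j<m}\tau_j)_+$. Because $\mu_R>0$ almost everywhere, dominated convergence gives

$$\mu_R=\beta+\lambda\sum_{j=0}^{m-1}\tau_j+o(\lambda),\qquad\mu_T=\beta+\lambda\sum_{j=1}^m\tau_j+o(\lambda).$$

Leaving $\beta$ in place and moving each $\tau_j$ to $\tau_{j+1}$ has quadratic cost $\lambda W_2(\tau_-,\tau_+)^2/m$. After normalization, the errors contribute $o(\sqrt\lambda)$ to $W_2$, by the bound $W_2(\mu,\mu')^2\le2\int|x|^2|\mu-\mu'|$. Since $m$ is arbitrary, $\Theta=o(\lambda)$.

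For every gate set containing the point gates, the first-order result is therefore the same:

$$D^2=\sum_k(N_k+1)\Big[\frac14\ln^2\frac{\omega_k}{\omega_f}+\frac\lambda2\,r_k\ln\frac{\omega_k}{\omega_f}\Big]+o(\lambda). \tag{5.3}$$

This differs qualitatively from [9]. The recursion there connects each mode to at most two others, with strength $\lambda/N$. At bounded occupation numbers its total correction stays bounded as $N\to\infty$. In (5.2) every mode contributes through $\sigma$, and the correction is generically of order $N$. The additional terms appear when the potential is expanded in $a_k+a^\dagger_{-k}$, where [9] uses $a_k+a_k^\dagger$. A separate difference is that our reference state does not depend on $\lambda$.

**• The vacuum at second order.** Now $N_k=0$ and $r_k=6\sigma/\omega_k^2$. Let $\sum'$ run over four momenta whose sum vanishes modulo $2\pi$. Write $\omega_\Sigma$ and $\omega_\Pi$ for the sum and the product of their frequencies. Equations (4.5) and (4.9) give

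$$S^{(1)}\doteq\frac1N{\sum}'\frac{:\!x_{k_1}x_{k_2}x_{k_3}x_{k_4}\!:}{\omega_\Sigma}+3\sigma\sum_k\frac{|x_k|^2}{\omega_k},\qquad\varphi^{(1)}=-\frac1{8N}{\sum}'\frac{:\!\xi_{k_1}\xi_{k_2}\xi_{k_3}\xi_{k_4}\!:}{\omega_\Sigma\sqrt{\omega_\Pi}} . \tag{5.4}$$

The leading non-Gaussian gate is thus cubic in $x$ and linear in $p$. Wick's theorem and $\mathbb E|\nabla\varphi^{(1)}|^2=4\,\mathbb E(\varphi^{(1)})^2$ give

$$\Theta=\lambda^2\Theta_2+O(N\lambda^3),\qquad\Theta_2=\frac3{2N^2}{\sum}'\frac1{\omega_\Sigma^2\,\omega_\Pi}. \tag{5.5}$$

By (4.14), the series for $B_k^2$ is the asymptotic series of $G_k$, so we may compute it from (5.1). The second-order vacuum energy is

$$E^{(2)}=-9\sigma^2\sum_q\frac1{\omega_q^3}-\frac3{2N^2}{\sum}'\frac1{\omega_\Sigma\,\omega_\Pi}.$$

Differentiating, we find $\ln(\tilde\omega_k/\omega_k)=\lambda r_k-\lambda^2t_k+\dots$, with

$$t_k=\frac{36\sigma^2}{\omega_k^4}+\frac{18\sigma}{N\omega_k^2}\sum_q\frac1{\omega_q^3}+\frac{12}{N^2\omega_k}\ {\sum_{k_1=k}}'\ \frac{\omega_\Sigma+\omega_k}{\omega_\Sigma^2\,\omega_\Pi}.$$

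The complete second-order complexity is

$$D^2_{\rm pt}=\sum_k\Big[\frac14\ln^2\frac{\omega_k}{\omega_f}+\frac{\lambda r_k-\lambda^2t_k}2\ln\frac{\omega_k}{\omega_f}+\frac{\lambda^2r_k^2}4\Big]+\lambda^2\Theta_2+O(N\lambda^3). \tag{5.6}$$

As a check, $N=1$ and $\omega=1$ give $r=3$ and $t=87/4$. The same values follow from the Bender–Wu series $E=\frac\omega2+\frac{3\lambda}{4\omega^2}-\frac{21\lambda^2}{8\omega^5}+\dots$ [21].

### 5.2 Complexity of N Coupled Oscillators: Finite Coupling

The following properties concern the vacuum. They hold for both gate sets and do not require small $\lambda$.

**(1) Dependence on the number of sites.** The independent coupling has $c_k=0$, so $\Theta\le\pi^2N/4$. Together with (4.11), this bounds $D^2_{\rm pt}/N$ from above.

For a lower bound, take $L\ge3$ and consider neighbouring sites:

$$\langle x_ix_{i+\hat a}\rangle=\frac1N\sum_k\Big(G_k-\frac1{2\omega_f}\Big)\cos k_a .$$

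Griffiths' second inequality states that, for even single-site potentials, such correlations are nondecreasing in the ferromagnetic couplings [22]. The left side is therefore at least its value $b$ when all other off-diagonal terms of $M^2$ are deleted.

The number $b$ belongs to a two-site problem and does not depend on $N$. It is positive, because the two-site ground energy is an even concave function of the bond strength with negative second derivative at zero.

From $G_k\le1/(2\omega)$ we have $|\ln R_k|\ge2\min(\omega,\omega_f)\,|G_k-1/(2\omega_f)|$. The Cauchy–Schwarz inequality then gives

$$\min(\omega,\omega_f)^2\,b^2\,N\le D^2_{\rm all}\le D^2_{\rm pt}\le C(\lambda)\,N . \tag{5.7}$$

The volume law thus holds at every coupling and every reference frequency.

**(2) Dependence on the reference frequency.** Let $\lambda>0$ and put $h_k=\ln(\tilde\omega_k/\omega_k)$. By (4.11), $h_k\ge0$.

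At least one $h_k$ is positive. To see this, write $S=S^{(0)}+S'$, where $S'$ is convex, even and not constant. Then $x\cdot\nabla S'\ge S'(x)-S'(0)\ge0$, and this is not identically zero. Integration by parts gives

$$N=\langle x\cdot\nabla(2S)\rangle>\sum_k2\omega_kG_k=\sum_ke^{-h_k}.$$

Neither $h_k$ nor $\Theta$ depends on $\omega_f$. Subtracting the free value from (4.3) gives the exact relation

$$D^2_{\rm pt}(\lambda)-D^2_{\rm pt}(0)=\frac12\Big(\sum_kh_k\Big)\ln\frac{\omega_*}{\omega_f},\qquad\ln\omega_*=\frac{\sum_kh_k\ln\sqrt{\omega_k\tilde\omega_k}+2\Theta}{\sum_kh_k}. \tag{5.8}$$

For $D^2_{\rm all}$ one omits $\Theta$.

The interaction increases the complexity for $\omega_f<\omega_*$ and decreases it for $\omega_f>\omega_*$. The threshold always exceeds the mass $\omega$. As $\lambda\to0$,

$$\ln\omega_*\to\frac{\sum_k\omega_k^{-2}\ln\omega_k}{\sum_k\omega_k^{-2}}.$$

**(3) Dependence on the coupling.** For $\lambda\ge1$, a product Gaussian trial state of frequency $\lambda^{1/3}$ gives $E\le CN\lambda^{1/3}$. Since $E\ge\lambda N\sigma_\lambda^2$, it follows that $\sigma_\lambda\le C\lambda^{-1/3}$.

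Equation (4.11) now gives $\omega\le\tilde\omega_k\le C\lambda^{1/3}$. In the other direction, Jensen's inequality gives

$$\frac1N\sum_k\ln\tilde\omega_k\ge-\ln(2\sigma_\lambda)\ge\tfrac13\ln\lambda-C .$$

Insert these bounds into $D^2_{\rm all}=\frac14\sum_k\ln^2(\tilde\omega_k/\omega_f)$, using Cauchy–Schwarz for the lower bound, and recall that $\Theta\le\pi^2N/4$. Uniformly in $N$,

$$\frac{D^2}N=\frac1{36}\ln^2\lambda+O(\ln\lambda)\qquad(\lambda\to\infty). \tag{5.9}$$

At fixed $\omega_f$, a negative correction at weak coupling must therefore become positive at strong coupling.

## 6 Concluding Remarks

We have extended the operator approach to circuits that reach the true eigenstates of lattice $\lambda\phi^4$ theory. Formula (4.3) gives their complexity at any coupling. For the vacuum, (4.15) gives every perturbative order with an error proportional to the volume, and (5.7)–(5.9) describe the behaviour beyond perturbation theory.

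We close with the limits of these results.

- The cost (2.3) is one extension of the free-theory cost. It depends on the state, and it charges neither phase gates nor spatial range. Our values need not agree with those of other geometries, such as that of [6].
- For excited states, (4.3) is exact, but the expansions are established only at fixed $N$ for nondegenerate levels. There $D^2_{\rm all}$ is expanded to all orders and $D^2_{\rm pt}$ only to first order.
- The series are asymptotic, and we do not claim that they converge. The constants depend on the mass and the lattice spacing, so the continuum limit needs a separate analysis.

The derivation of (4.3) did not use the quartic form of the interaction. It applies without change to any even, translation-invariant, confining polynomial potential, including $\phi^6$ theory and the double well.
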